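\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rek}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A short proof of the nonrelativistic limit of nonlinear Dirac ground states on noncompact quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gu, Ruzhansky, Wei and Yang proved that, on a noncompact metric graph with a long pendant path, the nonlinear Dirac equation has ground states when the speed of light is large. These states decay exponentially at a uniform rate and converge along subsequences to Schr\"odinger ground states. We give a short proof of their theorem, under weaker assumptions on the nonlinearity. The strongly indefinite ground level is identified with the infimum of a convex integral over the potentials for which the linear Dirac equation has a nonzero solution. Existence, uniform bounds, decay and convergence then follow from one set of estimates for a linear system of two ordinary differential equations. No linking theorem, Cerami sequence or line soliton is needed.
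\end{abstract}

\section{Introduction and main result}\label{Sec1}

We consider the nonlinear Dirac equation
\begin{equation}\label{NLD}
\mathcal D_c\psi-\omega\psi=g(|\psi|)\psi\quad\text{in }\G,
\qquad
\mathcal D_c\binom uv=\binom{-icv'+mc^2u}{-icu'-mc^2v},
\end{equation}
with mass $m>0$, speed of light $c>0$ and frequency $|\omega|<mc^2$. The metric graph $\G$ is connected and has finitely many edges, at least one of which is a half-line. Its compact core $\K$, the union of the bounded edges, is assumed to be nonempty.

The space $H^1(\G)$ is defined edge by edge, and $\mathcal H$ is its subspace of complex functions that are continuous at the vertices. We call $v\in H^1(\G)$ \emph{balanced} if, at each vertex, the sum of its traces on the outgoing edges equals the sum of its traces on the incoming edges. Solutions of \eqref{NLD} are sought in the Kirchhoff-type domain
\[
\dom(\mathcal D_c)=\{(u,v)^T:\ u\in\mathcal H,\ v\text{ balanced}\}.
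\]
The nonrelativistic regime is described by sequences with
\begin{equation}\label{par}
c_n\to+\infty,\qquad 0<\omega_n<mc_n^2,\qquad \omega_n-mc_n^2\to\frac{\nu}{2m},
\end{equation}
where $\nu<0$ is fixed. The limit problem is the nonlinear Schr\"odinger equation with Kirchhoff conditions,
\begin{equation}\label{NLS}
-u''-\nu u=2mg(|u|)u,\qquad u\in\mathcal H,\quad u'\text{ balanced}.
\end{equation}

Borrelli, Carlone and Tentarelli \cite{BCT} obtained bound states on graphs, and their nonrelativistic limit, for power nonlinearities supported on $\K$. Normalized solutions of that model were treated by He and Ji \cite{HJ} and by Chen and Guo \cite{CG}. For the limit of ground states in Euclidean space, see Chen, Ding and Guo \cite{CDG}. When the nonlinearity acts on the whole graph, compactness can be lost along a half-line. A long terminal edge prevents this in the Schr\"odinger problem, as shown at prescribed mass by Adami, Serra and Tilli \cite{AST}. Yang \cite{Y} proved the corresponding strict inequality between Dirac levels at fixed $c$. The theorem considered here, on existence and convergence of ground states as $c\to\infty$, is due to Gu, Ruzhansky, Wei and Yang \cite[Theorem~1.1]{GRWY}.

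Put $G(s)=\int_0^sg(t)t\,dt$ and $\hat G(s)=\frac12g(s)s^2-G(s)$. Our standing assumptions are:
\begin{itemize}
\item[$(h_1)$] $g$ is continuous and nondecreasing on $[0,\infty)$, and $g(0)=0$;
\item[$(h_2)$] $g(s)\le C_1(1+s^{p-2})$ for some $2<p<\infty$ and $C_1>0$;
\item[$(h_3)$] $0<\theta G(s)\le g(s)s^2$ for some $\theta>2$ and all $s>0$.
\end{itemize}
These follow from conditions $(g_1)$--$(g_6)$ of \cite{GRWY}, which also require that $g\in C^1$ and that $\hat G(s)\ge c_1s^p$ for large $s$.

Let $Y=\dom(|\mathcal D_c|^{1/2})=Y^+\oplus Y^-$ be the spectral splitting of the form domain, and let $q$ be the quadratic form of $\mathcal D_c-\omega$. The Dirac action and ground level are
\[
\Phi(\psi)=\frac12q(\psi)-\int_\G G(|\psi|)\,dx,\qquad
d=\inf_{e\in Y^+\setminus\{0\}}\Gamma(e),\qquad
\Gamma(e)=\sup_{t\ge0,\ \eta\in Y^-}\Phi(te+\eta).
\]
A subscript $n$ indicates that $(c,\omega)=(c_n,\omega_n)$. The Schr\"odinger action and ground level are
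\[
J(w)=\frac12\int_\G(|w'|^2-\nu|w|^2)\,dx-2m\int_\G G(|w|)\,dx,\qquad
s_\G=\inf_{w\in\mathcal H\setminus\{0\}}\max_{t\ge0}J(tw).
\]
By a \emph{ground state} we mean a nonzero solution of \eqref{NLD} with $\Phi=d$, or of \eqref{NLS} with $J=s_\G$. A \emph{pendant path} of length $L$ is a copy of $[0,L]$ in $\G$ that starts at a terminal vertex and is attached to the remainder of $\G$ at the point $L$ only.

\begin{Thm}\label{Thm1.1}
Assume $(h_1)$--$(h_3)$, and let $m>0$ and $\nu<0$. There is a length $L_*>0$, depending only on $m,\nu,g$, such that the following holds whenever $\G$ contains a pendant path of length at least $L_*$. Given a sequence \eqref{par}, there is $n_0$ such that \eqref{NLD} has a ground state for each $n\ge n_0$, and
\[
d_n\longrightarrow\frac{s_\G}{2m}.
\]
Moreover, any sequence of ground states $\psi_n=(u_n,v_n)^T$, $n\ge n_0$, has these properties:
\begin{itemize}
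\item[(i)] it is bounded in $H^1$ and in $L^\infty$, and $\|v_n\|_{H^1}=O(c_n^{-1})$;
\item[(ii)] each subsequence of $(u_n)$ has a further subsequence that converges strongly in $H^1(\G)$ to a ground state of \eqref{NLS};
\item[(iii)] $|\psi_n(x)|\le Ce^{-\kappa\operatorname{dist}(x,\K)}$ on $\G$, with $C,\kappa>0$ independent of $n$.
\end{itemize}
\end{Thm}

The proof in \cite{GRWY} obtains Cerami sequences from an infinite-dimensional linking theorem, shows that they are bounded, and analyses their loss of compactness in $H^{1/2}$. It classifies the Dirac and Schr\"odinger solitons on the line and proves that the former converge to the latter. It then needs a second compactness alternative as $c\to\infty$, and the asymptotics of the spectral projections and of the fiber maxima. That route also gives a compactness alternative on general graphs \cite[Theorem~1.4]{GRWY}, which is a separate result and is not discussed here.

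We replace these steps by the formula
\begin{equation}\label{keller}
d=\inf\Big\{\int_\G W(V)\,dx:\ V\ge0,\ (\mathcal D_c-\omega)\phi=V\phi\text{ for some }\phi\ne0\Big\},
\end{equation}
where $W(\tau)=\sup_{s\ge0}\{\frac12\tau s^2-G(s)\}$. The integral is convex in $V$, and the equation is linear in $\phi$ and passes to local limits. It is therefore enough to keep the maximum of $|\phi|$ from moving to infinity. If it did so as $c\to\infty$, we would obtain a solution of a linear Schr\"odinger equation on $\R$. Cutting this solution at its maximum shows that it costs at least twice the half-line level, and a long pendant costs less.

For pure powers, \eqref{keller} is a version of Keller's problem \cite{K}. Dolbeault, Gontier, Pizzichillo and Van Den Bosch \cite{DGPV} solved that problem for Dirac operators in Euclidean space, using the Birman--Schwinger operator and concentration-compactness. They also showed that its optimizers solve a nonlinear Dirac equation; see \cite{GV} for Lorentz scalar potentials. We take this point of view from their work. The comparison of a nonlinear problem with a linear one through convexity goes back to Nehari \cite{N}. Lemmas~\ref{fiber} and~\ref{upper} are variants of arguments of Szulkin and Weth \cite{SW}, and the test function on the pendant is chosen as in \cite{AST,GRWY,Y}. What we add is the identity \eqref{keller} for the minimax level $d$ with general $g$, and its use to treat existence and the limit $c\to\infty$ together.

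Section~\ref{Sec2} fixes the setting and Section~\ref{Sec3} proves \eqref{keller}. The linear estimates are in Section~\ref{Sec4}, and Theorem~\ref{Thm1.1} is deduced in Section~\ref{Sec5}. Apart from textbook functional analysis, we use only the facts about $\mathcal D_c$ recalled at the start of Section~\ref{Sec2}.

\medskip\noindent\textbf{Notation.}
\begin{itemize}
\item $\|\cdot\|_r$ is the $L^r$ norm and $(f,h)=\re\int f\cdot\bar h$. Integrals are over $\G$ unless another domain is shown, and all Hilbert spaces are regarded as real.
\item $\K_R=\{x\in\G:\operatorname{dist}(x,\K)\le R\}$.
\item $s_+$ is the level $s_\G$ for the half-line $\G=\R_+$, where $\mathcal H=H^1(\R_+)$.
\end{itemize}

\section{Functional setting and Young's inequality}\label{Sec2}

\subsection{The Dirac operator}

We recall two facts from \cite[Sections~2.2--2.3]{BCT}. First, $\mathcal D_c$ is self-adjoint in $L^2(\G,\mathbb C^2)$, with spectrum $\R\setminus(-mc^2,mc^2)$. Second, $Y$ embeds continuously in the edgewise space $H^{1/2}$. Hence, for $2\le r<\infty$, the space $Y$ embeds continuously in $L^r(\G)$ and compactly in each $L^r(\K_R)$.

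The operator $A=\mathcal D_c-\omega$ has a bounded inverse, and its positive and negative spectral subspaces are those of $\mathcal D_c$. We give $Y$ the inner product $\langle\psi,\chi\rangle=(|A|^{1/2}\psi,|A|^{1/2}\chi)$, with norm $\|\cdot\|$. Setting $\Sigma\psi=\psi^+-\psi^-$, we have
\[
q(\psi,\chi)=\langle\Sigma\psi,\chi\rangle,\qquad q(\psi)=\|\psi^+\|^2-\|\psi^-\|^2 .
\]
For $f\in L^2$, the only $\phi\in Y$ with $q(\phi,\chi)=(f,\chi)$ for all $\chi\in Y$ is $\phi=A^{-1}f$, which lies in $\dom(\mathcal D_c)$.

It is convenient to rescale the lower component by $z=icv$. Put
\[
\varepsilon=c^{-2},\qquad\delta=mc^2-\omega,\qquad b=m+\omega/c^2=2m-\varepsilon\delta .
\]
Then
\begin{equation}\label{A}
A\binom{u}{-iz/c}=\binom{\delta u-z'}{-ic(u'-bz)}.
\end{equation}
Since the vertex terms cancel,
\begin{equation}\label{green}
\int(u\bar z)'=0\qquad\text{if }u\in\mathcal H\text{ and }z\text{ is balanced}.
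\end{equation}
Along a sequence \eqref{par},
\begin{equation}\label{coef}
(\varepsilon_n,\delta_n,b_n)\to\Big(0,-\frac\nu{2m},2m\Big),\qquad
b_n>m>\varepsilon_n\delta_n,\qquad \delta_*:=\inf_n\delta_n>0 .
\end{equation}

\subsection{The action and the cost of a potential}

Conditions $(h_1)$--$(h_3)$ give
\begin{equation}\label{growth}
g(s)\le\gamma+C_\gamma s^{p-2}\quad\text{for each }\gamma>0,\qquad
G(ts)\ge t^\theta G(s)\quad\text{for }t\ge1 .
\end{equation}
Also, $g$ is positive on $(0,\infty)$ and unbounded, and $g(|\psi|)\chi\in L^2$ for all $\psi,\chi\in Y$. The functional $\Psi(\psi)=\int G(|\psi|)$ is convex and $C^1$ on $Y$, hence weakly lower semicontinuous. It is bounded on bounded sets and positive for $\psi\ne0$, and $\Psi(t\psi)=o(t^2)$ as $t\to0$.

\begin{Lem}\label{fiber}
For $e\in Y^+\setminus\{0\}$, the functional $\Phi$ attains its maximum on $\R e\oplus Y^-$, and this maximum is $\Gamma(e)>0$.
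\end{Lem}
\begin{proof}
Let $\|e\|=1$. The supremum is $\Gamma(e)$ because $\Phi$ is even, and it is positive because $\Psi(te)=o(t^2)$. On the weakly compact set $\{e+\eta:\eta\in Y^-,\ \|\eta\|\le1\}$, the functional $\Psi$ has a minimum $\alpha>0$. If $t\ge0$ and
\[
\Phi(te+\eta)=\tfrac12t^2-\tfrac12\|\eta\|^2-\Psi(te+\eta)\ge0,
\]
then $\|\eta\|\le t$, and \eqref{growth} gives $t\le1$ or $\alpha t^\theta\le t^2/2$. Thus maximizing sequences are bounded. The displayed formula also shows that $\Phi$ is weakly upper semicontinuous on $\R e\oplus Y^-$.
\end{proof}

The function $W(\tau)=\sup_{s\ge0}\{\frac12\tau s^2-G(s)\}$, $\tau\ge0$, is nonnegative, nondecreasing, convex and lower semicontinuous. The expression in braces has $s$-derivative $(\tau-g(s))s$, so it is maximal exactly on the nonempty interval $g^{-1}(\tau)$. Hence $W$ is finite and we have Young's inequality
\begin{equation}\label{young}
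\tfrac12\tau s^2\le G(s)+W(\tau),\qquad\text{with equality if and only if }\tau=g(s).
\end{equation}

A \emph{potential} is a measurable function $V\ge0$ whose \emph{cost} $E(V)=\int W(V)$ is finite. By \eqref{young},
\begin{equation}\label{bounded}
\tfrac12\int V|\psi|^2\le\Psi(\psi)+E(V),
\end{equation}
so $q_V(\psi,\chi)=q(\psi,\chi)-\re\int V\psi\cdot\bar\chi$ is a bounded form on $Y$. We can rewrite \eqref{bounded} as
\begin{equation}\label{main}
\Phi(\psi)\le\tfrac12q_V(\psi)+E(V),\qquad\text{with equality if and only if }V=g(|\psi|)\text{ a.e.}
\end{equation}
In particular,
\begin{equation}\label{nehari}
\Phi(\psi)=E(g(|\psi|))=\int\hat G(|\psi|)\qquad\text{if }\Phi'(\psi)\psi=0 .
\end{equation}
For $w\in\mathcal H\setminus\{0\}$, applying \eqref{young} with $s=t|w|$ gives the scalar counterpart
\begin{equation}\label{scalar}
\int(|w'|^2-\nu|w|^2)=2m\int V|w|^2
\quad\Longrightarrow\quad
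s_\G\le\max_{t\ge0}J(tw)\le2mE(V).
\end{equation}
This implication also holds on $\R_+$.

\section{Dirac ground states and optimal potentials}\label{Sec3}

In this section $c>0$ and $|\omega|<mc^2$ are fixed.

\begin{Def}
A \emph{pair} $(V,\phi)$ consists of a potential $V$ and a spinor $\phi\in Y\setminus\{0\}$ such that $q_V(\phi,\chi)=0$ for all $\chi\in Y$. The pair is \emph{regular} if $V\phi\in L^2$. In that case $\phi\in\dom(\mathcal D_c)$ and $A\phi=V\phi$.
\end{Def}

\begin{Lem}\label{upper}
Every pair $(V,\phi)$ satisfies $d\le E(V)$. If $E(V)=d$, then a multiple of $\phi$ is a ground state of \eqref{NLD}.
\end{Lem}
\begin{proof}
For $t\in\R$ and $\eta\in Y^-$ we have $q_V(t\phi+\eta)=q_V(\eta)\le-\|\eta\|^2$. Since $q_V(\phi)=0$, it follows that $\phi^+\ne0$. Let $\psi=t\phi+\eta$ maximize $\Phi$ on $\R\phi\oplus Y^-=\R\phi^+\oplus Y^-$. Then $\psi\neq0$ by Lemma~\ref{fiber}, and \eqref{main} gives
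\[
d\le\Gamma(\phi^+)=\Phi(\psi)\le\tfrac12q_V(\psi)+E(V)\le E(V)-\tfrac12\|\eta\|^2 .
\]
If $E(V)=d$, then $\eta=0$ and equality holds in \eqref{main}. Thus $\psi=t\phi$ and $V=g(|\psi|)$, so $\psi$ solves \eqref{NLD}, and $\Phi(\psi)=d$.
\end{proof}

Pairs are produced by the Birman--Schwinger principle, in the following form.

\begin{Lem}\label{BS}
Let $\psi\in Y\setminus\{0\}$ and $V=g(|\psi|)$. If
\begin{equation}\label{test}
(A^{-1}V\psi,V\psi)\ge\int V|\psi|^2,
\end{equation}
then there is a regular pair of cost at most $E(V)$.
\end{Lem}
\begin{proof}
The map $S:Y\to L^2$, $S\chi=\sqrt V\chi$, is compact. Indeed, let $\chi_j\rightharpoonup0$ in $Y$. Then $|\chi_j|^2\rightharpoonup0$ in $L^{p/2}$ by the local compactness of the embedding. Since $|\psi|^{p-2}$ belongs to the dual of $L^{p/2}$, \eqref{growth} gives $\limsup_j\|S\chi_j\|_2^2\le\gamma\sup_j\|\chi_j\|_2^2$ for every $\gamma>0$.

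Thus $B=S\Sigma S^*$ is compact and self-adjoint on $L^2$. Note that
\[
q(\Sigma S^*f,\chi)=(f,S\chi)\qquad(f\in L^2,\ \chi\in Y).
\]
In particular $\Sigma S^*S\psi=A^{-1}V\psi$, so \eqref{test} says that $(BS\psi,S\psi)\ge\|S\psi\|_2^2>0$. Hence $Bf=\mu f$ for some $\mu\ge1$ and $f\ne0$. The spinor $\phi=\Sigma S^*f$ satisfies $S\phi=\mu f\ne0$ and $q(\phi,\chi)=\mu^{-1}(S\phi,S\chi)$. As $V\phi\in L^2$, we conclude that $(V/\mu,\phi)$ is a regular pair. Its cost is at most $E(V)$ because $W$ is nondecreasing.
\end{proof}

\begin{Pro}\label{formula}
The level $d$ is the infimum of $E(V)$ over all pairs, and also over all regular pairs.
\end{Pro}
\begin{proof}
By Lemma~\ref{upper}, it suffices to find a regular pair of cost at most $\Gamma(e)$ for each $e\in Y^+\setminus\{0\}$. Let $\psi\ne0$ maximize $\Phi$ on $\R e\oplus Y^-$, and put $V=g(|\psi|)$. The derivative $\Phi'(\psi)$ vanishes on $\psi$ and on $Y^-$. Hence $q(\psi)=\int V|\psi|^2$, and $E(V)=\Gamma(e)$ by \eqref{nehari}.

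The spinor $\zeta=\psi-A^{-1}V\psi$ satisfies $q(\zeta,\cdot)=\Phi'(\psi)$. Therefore $\zeta\in Y^+$ and $q(\zeta,\psi)=0$, and so
\[
(A^{-1}V\psi,V\psi)=q(\psi-\zeta)=q(\psi)+\|\zeta\|^2\ge\int V|\psi|^2 .
\]
Lemma~\ref{BS} now gives the required pair.
\end{proof}

\section{Uniform estimates and compactness for the linear equation}\label{Sec4}

Fix a sequence \eqref{par} and a number $\Lambda>0$. Let $\mathcal P_n$ be the set of regular pairs for $(c_n,\omega_n)$ with $E(V)\le\Lambda$. The constants $C$ may depend on $\G$, $g$, $m$, $\Lambda$ and the sequence \eqref{par}. They do not depend on $n$ or on the pair.

For $(V,\phi)\in\mathcal P_n$ we write $\phi=(u,-iz/c_n)^T$. By \eqref{A}, the equation $A_n\phi=V\phi$ reads
\begin{equation}\label{sys}
u'=(b_n+\varepsilon_nV)z,\qquad z'=(\delta_n-V)u .
\end{equation}
The size of $V$ is controlled by \eqref{young}, in the form
\begin{equation}\label{V}
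V\le\frac{2G(s)}{s^2}+\frac2{s^2}W(V)\qquad\text{for every }s>0 .
\end{equation}

\begin{Lem}\label{est}
Let $(V,\phi)\in\mathcal P_n$ and $\rho=|\phi|^2$. Then
\begin{itemize}
\item[(a)] $\rho''\ge4m(\delta_n-V)\rho$ on each edge, and $\delta_n\int\rho\le\int V\rho$;
\item[(b)] $\|u\|_2^2+\|z\|_2^2+\|\phi\|_\infty^2\le C\int V\rho$;
\item[(c)] $\int V\rho+\|z\|_\infty^2\le C\|\phi\|_\infty^2$.
\end{itemize}
\end{Lem}
\begin{proof}
Differentiate $\rho=|u|^2+\varepsilon_n|z|^2$ using \eqref{sys}. As in the usual polar form of the Dirac system, $V$ cancels from the first derivative. Since $b_n+\varepsilon_n\delta_n=2m$,
\[
\rho'=4m\re(u\bar z),\qquad
\rho''=4m\big[(b_n+\varepsilon_nV)|z|^2+(\delta_n-V)|u|^2\big].
\]
By \eqref{green} we have $\int\rho''=0$, whence
\begin{equation}\label{L2}
\delta_n\|u\|_2^2+b_n\|z\|_2^2\le\int V\rho .
\end{equation}
Both parts of (a) follow, because $b_n\ge\varepsilon_n\delta_n$.

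Let $\ell$ be the length of the shortest edge. Each edge is covered by subintervals $I$ of length $\ell$, on which
\begin{equation}\label{sup}
\sup_I|f|\le\ell^{-1}\int_I|f|+\int_I|f'| .
\end{equation}
Take $f=\rho$ and use $|\rho'|\le4m|u||z|$, \eqref{L2} and \eqref{coef}. This proves (b).

Choosing $s$ small in \eqref{V} gives $V\le\delta_*/2+CW(V)$. With (a), this yields
\[
\int V\rho\le\frac12\int V\rho+C\Lambda\|\phi\|_\infty^2,
\]
which is the first bound in (c). Now $\|z\|_2\le C\|\phi\|_\infty$ by (b), and $|z'|\le C(1+W(V))\|\phi\|_\infty$ by \eqref{sys}. The second bound follows from \eqref{sup} with $f=z$.
\end{proof}

\begin{Lem}\label{local}
Let $(V_j,\phi_j)\in\mathcal P_{n_j}$ and $\|\phi_j\|_\infty=1$, where $n_j$ is constant or tends to infinity. Along a subsequence, $V_j\rightharpoonup V$ weakly in $L^1$ and $(u_j,z_j)\to(u,z)$ uniformly on every compact set. The limits satisfy
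\[
V\ge0,\qquad\int W(V)\le\liminf_jE(V_j),\qquad u,z\in L^2,
\]
and $(u,z)$ is a locally absolutely continuous solution of \eqref{sys} with the limiting coefficients. The same holds on $\R$ for the translates $(V_j,u_j,z_j)(x_j+\cdot)$, if $x_j\to\infty$ along a half-line.
\end{Lem}
\begin{proof}
By \eqref{V}, $\int_FV_j\le2s^{-2}(G(s)|F|+\Lambda)$ for every measurable set $F$ and every $s>0$. Taking $s$ large shows that $(V_j)$ is uniformly integrable on compact sets. By Lemma~\ref{est}, $u_j$ and $z_j$ are bounded in $L^2\cap L^\infty$. Thus $|u_j'|+|z_j'|\le C(1+V_j)$, and these functions are equicontinuous on each edge.

The Dunford--Pettis and Arzel\`a--Ascoli theorems give the subsequence, and we may pass to the limit in the integrated form of \eqref{sys}. Fatou's lemma gives $u,z\in L^2$. It also shows that, on each compact set, the convex functional $\int W(V)$ is lower semicontinuous in $L^1$, hence weakly lower semicontinuous. Exhaustion by compact sets gives the bound on the cost. All these estimates are unchanged by translation.
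\end{proof}

The next proposition is the only place where a loss of compactness has to be excluded.

\begin{Pro}\label{tight}
Suppose that $m\Lambda<s_+$. For every $\gamma>0$ there are $N$ and $R$ such that
\[
|\phi|\le\gamma\|\phi\|_\infty\quad\text{on }\G\setminus\K_R
\qquad\text{for all }n\ge N\text{ and }(V,\phi)\in\mathcal P_n .
\]
\end{Pro}
\begin{proof}
Otherwise there are $n_j\to\infty$, pairs $(V_j,\phi_j)\in\mathcal P_{n_j}$ with $\|\phi_j\|_\infty=1$, and points $x_j\to\infty$ on one half-line with $|\phi_j(x_j)|>\gamma$. Apply Lemma~\ref{local} to the translates. By \eqref{coef}, the limit satisfies $u'=2mz$ and $|u(0)|\ge\gamma$. Hence
\[
0\ne u\in H^1(\R),\qquad-u''-\nu u=2mVu,\qquad\int_\R W(V)\le\Lambda .
\]
Let $x_0$ be a maximum point of $|u|$. The function $\re(u'\bar u)$ vanishes at $x_0$ and is integrable. Its derivative $|u'|^2-\nu|u|^2-2mV|u|^2$ is integrable by \eqref{young}, so it also vanishes at $\pm\infty$. Thus the hypothesis of \eqref{scalar} holds on each of the two half-lines issuing from $x_0$. Adding the two conclusions gives $2s_+\le2m\int_\R W(V)\le2m\Lambda$, a contradiction.
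\end{proof}

\section{Ground state limits and the pendant condition}\label{Sec5}

\subsection{An upper bound for the Dirac levels}

\begin{Lem}\label{limsup}
Every sequence \eqref{par} satisfies $\limsup_nd_n\le s_\G/(2m)$.
\end{Lem}
\begin{proof}
On $\mathcal H$ consider the positive form $a_n(w,h)=b_n^{-1}(w',h')+\delta_n(w,h)$, and fix $w\in\mathcal H\setminus\{0\}$. The function $t\mapsto\int g(t|w|)|w|^2$ is continuous, vanishes at $0$ and tends to infinity. Since $a_n(w,w)$ is bounded, there is a bounded sequence $t_n>0$ such that $w_n=t_nw$ and $V_n=g(|w_n|)$ satisfy
\[
a_n(w_n,w_n)=\int V_n|w_n|^2 .
\]
Let $\psi=(w_n,0)^T\in\dom(\mathcal D_{c_n})$, and write $A_n^{-1}V_n\psi=(y,-iz/c_n)^T$. By \eqref{A}, $y'=b_nz$ and $\delta_ny-z'=V_nw_n$. So \eqref{green} gives $a_n(y,h)=(V_nw_n,h)$ for all $h\in\mathcal H$, and therefore
\[
0\le a_n(y-w_n,y-w_n)=(y,V_nw_n)-\int V_n|w_n|^2 .
\]
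This is \eqref{test}. By Lemmas~\ref{BS} and~\ref{upper}, and then by \eqref{coef},
\[
d_n\le E(V_n)=\frac12a_n(w_n,w_n)-\int G(|w_n|)=\frac{J(t_nw)}{2m}+o(1)
\le\frac1{2m}\max_{t\ge0}J(tw)+o(1).
\]
Let $n\to\infty$ and take the infimum over $w$.
\end{proof}

\subsection{Existence, decay and convergence}

\begin{Pro}\label{limit}
All the conclusions of Theorem~\ref{Thm1.1} hold if $s_\G<2s_+$.
\end{Pro}
\begin{proof}
We use Section~\ref{Sec4} with $\Lambda$ chosen so that $s_\G<2m\Lambda<2s_+$.

\smallskip\noindent\emph{Step 1: uniform bounds.}
Let $\psi=(u,-iz/c_n)^T$ be any nonzero solution of \eqref{NLD} with $\Phi_n(\psi)\le\Lambda$, and put $V=g(|\psi|)$. By \eqref{nehari} and $(h_3)$,
\[
(V,\psi)\in\mathcal P_n,\qquad
\Big(\frac12-\frac1\theta\Big)\int V|\psi|^2\le\int\hat G(|\psi|)\le\Lambda .
\]
Lemma~\ref{est}(b) bounds $\|u\|_2$, $\|z\|_2$ and $\|\psi\|_\infty$. Then $V$ is uniformly bounded, and \eqref{sys} bounds $\|u'\|_2$ and $\|z'\|_2$. Thus
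\begin{equation}\label{M}
\|\psi\|_\infty+\|u\|_{H^1}+\|z\|_{H^1}\le M,
\end{equation}
with $M$ independent of $n$ and $\psi$.

Choose $\gamma\in(0,1)$ with $g(\gamma M)\le\delta_*/2$, and take $N$ and $R$ from Proposition~\ref{tight}. By Lemma~\ref{limsup}, there is $n_0\ge N$ such that $d_n<\Lambda$ for $n\ge n_0$. Then \eqref{M} applies to every ground state with $n\ge n_0$, which proves (i).

\smallskip\noindent\emph{Step 2: existence.}
Fix $n\ge n_0$. Proposition~\ref{formula} gives $(V_j,\phi_j)\in\mathcal P_n$ with $E(V_j)\to d_n$, and we normalize $\|\phi_j\|_\infty=1$. Let $V$ and $\phi$ be the local limits from Lemma~\ref{local}, so that $E(V)\le d_n$. Since $\gamma<1$, each $|\phi_j|$ takes its maximum in $\K_R$. Hence $\phi\ne0$.

Test the equation for $\phi_j$ with the unit vector $\chi_j=\Sigma\phi_j/\|\phi_j\|$. By \eqref{bounded},
\[
\|\phi_j\|=q(\phi_j,\chi_j)=\re\int V_j\phi_j\cdot\bar\chi_j
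\le\frac12\int V_j|\phi_j|^2+\Psi(\chi_j)+\Lambda .
\]
The right side is bounded in $j$ by Lemma~\ref{est}(c). Therefore $\phi\in Y$ and $\phi_j\rightharpoonup\phi$ in $Y$. For compactly supported $\chi\in\dom(\mathcal D_{c_n})$, we may pass to the limit in $q_{V_j}(\phi_j,\chi)=0$ and obtain $q_V(\phi,\chi)=0$. Cutting off on the half-lines shows that such $\chi$ are dense in $\dom(\mathcal D_{c_n})$, hence in $Y$. As $q_V$ is bounded, $(V,\phi)$ is a pair. By Lemma~\ref{upper}, $E(V)=d_n$ and a multiple of $\phi$ is a ground state.

\smallskip\noindent\emph{Step 3: decay.}
From now on, $\psi_n=(u_n,-iz_n/c_n)^T$, $n\ge n_0$, are arbitrary ground states and $V_n=g(|\psi_n|)$. Outside $\K_R$ we have $V_n\le g(\gamma M)\le\delta_*/2$. Put $\kappa=(m\delta_*/2)^{1/2}$. By Lemma~\ref{est}(a), on each half-line the $C^2$ function
\[
h(x)=|\psi_n(x)|^2-M^2e^{-2\kappa(x-R)}
\]
satisfies $h''\ge4\kappa^2h$ for $x>R$. It therefore has no positive maximum in $(R,\infty)$. Since $h(R)\le0$ and $h(x)\to0$ at infinity, $h\le0$ on $[R,\infty)$. Together with \eqref{M}, this proves (iii). Integrating $|z_n'|\le C|u_n|$ from infinity gives the same type of bound for $z_n$, so that
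\begin{equation}\label{dom}
|\psi_n(x)|+|z_n(x)|\le Ce^{-\kappa\operatorname{dist}(x,\K)}\qquad\text{on }\G .
\end{equation}

\smallskip\noindent\emph{Step 4: convergence.}
By \eqref{M}, each subsequence has a further subsequence along which $(u_n,z_n)\to(u,z)$ and $|\psi_n|\to|u|$ locally uniformly. Lemma~\ref{est}(a) gives $\sup_\G V_n\ge\delta_*$, while $V_n\le\delta_*/2$ outside $\K_R$. Hence $\sup_{\K_R}g(|u|)\ge\delta_*$, and $u\ne0$.

By \eqref{sys}, \eqref{dom} and dominated convergence, $(u_n,z_n)\to(u,z)$ strongly in $H^1$, with
\[
u'=2mz,\qquad z'=-\Big(\frac{\nu}{2m}+g(|u|)\Big)u .
\]
The vertex conditions pass to the limit, so $u$ solves \eqref{NLS}. By \eqref{green}, the hypothesis of \eqref{scalar} holds with $w=u$ and $V=g(|u|)$. Consequently $J(u)=2m\int\hat G(|u|)=2mE(V)\ge s_\G$. Dominated convergence, \eqref{nehari} and Lemma~\ref{limsup} now give, along the subsequence,
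\[
s_\G\le J(u)=2m\lim\int\hat G(|\psi_n|)=2m\lim d_n\le s_\G .
\]
This proves (ii). As the initial subsequence was arbitrary, it also proves that $d_n\to s_\G/(2m)$.
\end{proof}

\subsection{Long pendant paths}

\begin{proof}[Proof of Theorem~\ref{Thm1.1}]
Consider $J$ on $H^1(\R_+)$. Since $H^1\hookrightarrow L^\infty$ and $G(s)=o(s^2)$ at zero, $J$ has a positive lower bound on a small sphere. By \eqref{growth}, $J(tw)\to-\infty$ as $t\to\infty$ for every $w\ne0$. Thus $0<s_+<\infty$, and we can choose $w\ne0$ and $T>0$ with
\[
\max_{t\ge0}J(tw)<2s_+,\qquad J(Tw)<0 .
\]
Let $\tilde w\in H^1(\R_+)$ have bounded support and be close to $w$. By continuity, $J(t\tilde w)<2s_+$ for $t\in[0,T]$, and $J(T\tilde w)<0$. Since $J(t\tilde w)/t^2$ is nonincreasing, $J(t\tilde w)<0$ for all $t\ge T$. Hence $\max_{t\ge0}J(t\tilde w)<2s_+$.

Choose $L_*$ so that $\tilde w$ is supported in $[0,L_*)$. This choice involves only $m$, $\nu$ and $g$. If $\G$ has a pendant path of length at least $L_*$, place $\tilde w$ on it, with $0$ at the terminal vertex, and extend by zero. The resulting function lies in $\mathcal H$ and has the same ray maximum. Thus $s_\G<2s_+$, and Proposition~\ref{limit} applies.
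\end{proof}

\begin{Rek}
Even reflection gives $s_\R\le2s_+$, so Proposition~\ref{limit} covers every graph with $s_\G<s_\R$, with or without a pendant. Also, each nonzero solution $\psi$ of \eqref{NLD} defines a pair of cost $\Phi(\psi)$. By Lemma~\ref{upper}, the ground states therefore have least action among all nonzero solutions.
\end{Rek}

\end{document}
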